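\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\mc}[1]{{\mathcal #1}}
\DeclareMathOperator{\KSh}{KSh}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\supp}{supp}

\title{Kneser-shift graphs of composite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kneser-shift graph $\KSh_q(n,k)$ has an edge between $(A_1,\dots,A_{q-1})$ and $(A_2,\dots,A_q)$ for any pairwise disjoint $k$-subsets $A_1,\dots,A_q$ of an $n$-set. P\'alv\"olgyi proved that, for prime $q$, its chromatic number tends to infinity with $n-qk$, uniformly in $k$. He left open whether primality is necessary.

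We show that it is not. Moreover, for every $q\ge4$ and large $n-qk$, the chromatic number is one of two consecutive integers that are given explicitly and do not depend on $k$.

The Borsuk--Ulam theorem behind the prime case fails for general $q$. We replace $q$-tuples of disjoint sets by periodic schedules, in which any $q$ consecutive sets are disjoint and the period is a large prime unrelated to $q$. The same construction gives an approximate Borsuk--Ulam theorem on Hamming cubes for every finite cyclic group, with an error independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kneser graphs and Kneser-shift graphs}
Let $q\ge2$ and let $\mc{A}$ be a family of non-empty subsets of $[n]=\{1,\dots,n\}$. The vertices of the \emph{Kneser-shift graph} $\KSh_q(\mc{A})$ are the ordered $(q-1)$-tuples of pairwise disjoint members of $\mc{A}$. Each $q$-tuple $(A_1,\dots,A_q)$ of pairwise disjoint members contributes an edge joining
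\[
(A_1,\dots,A_{q-1})\quad\text{and}\quad(A_2,\dots,A_q).
\]
If $\mc{A}$ consists of all $k$-subsets, with $k\ge1$ and $n\ge qk$, we write $\KSh_q(n,k)$ and call $d=n-qk$ the \emph{excess}.

P\'alv\"olgyi \cite{Palvolgyi} introduced the graphs $\KSh_q(n,k)$ as a tool in Euclidean Ramsey theory. They combine two classical families. For $q=2$ they are the Kneser graphs, with chromatic number $d+2$ by Lov\'asz's theorem \cite{Lovasz}. For $k=1$ they contain the shift graphs of Erd\H{o}s and Hajnal \cite{EH}, whose chromatic numbers grow like iterated logarithms.

The Kneser-shift theorem of \cite{Palvolgyi} says that, for $q$ \emph{prime},
\begin{equation}\label{eq:question}
\min_{k\ge1}\chi\big(\KSh_q(qk+d,k)\big)\longrightarrow\infty\qquad\text{as }d\to\infty .
\end{equation}
Directly after its statement, the author raises the question whether primality is needed. The difficulty lies in the uniformity. For fixed $k$, growth follows from Ramsey's theorem. But when $k$ is much larger than $d$, the $q$ sets of an edge have to fill almost all of $[n]$.

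\subsection{A motivating example}\label{ss:example}
Take $q=6$, and think of the elements of $[n]$ as workers. A partition of $[n]$ into six sets is a rota in which everybody works on every sixth day. The shift by one day acts on such rotas with order six. This symmetry is of little use in topology, since $6$ is not a prime power.

Now allow a worker an occasional longer break, for instance by taking the gaps between working days to be
\[
6,\ 6,\ 6,\ 6,\ 7,\quad 6,\ 6,\ 6,\ 6,\ 7,\quad\dots
\]
Any six consecutive teams are still disjoint. But the shift now has prime order $31$, and the worker is missing from only one of the $31$ stretches of six days in a period. With a prime period $p$ much larger than $n$, most such stretches contain every worker.

These rotas form a finite set. A Borsuk--Ulam argument with $t$ conditions per day needs a highly connected family of them, with about $tp$ parameters. We will construct a family in which each parameter costs one more interruption, of bounded length, for one worker in each period. On average, a stretch of six days then misses only $O(t)$ workers, however large $n$ is.

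\subsection{Previous work}
P\'alv\"olgyi \cite{Palvolgyi} proves \eqref{eq:question} for primes by combining a $\Z/q$-Tucker lemma with a recursive ``history'' construction. He also gives upper and lower bounds of equal tower height for the excess that forces more than $r$ colours. The history construction does not use primality, and we take it over in Section \ref{ss:histories}.

The topological step does use primality. \"Ozaydin \cite{Ozaydin} showed that the underlying non-existence theorem for equivariant maps fails when $q$ is not a prime power. For Kneser \emph{hypergraphs}, Alon, Frankl and Lov\'asz \cite{AFL} reach composite orders by induction on the prime factors. That induction relies on the colours being attached to single sets, whereas here they are attached to tuples.

The idea of imitating another cyclic group by $\Z/p$, for a large prime $p$, and then selecting a favourable translate is due to Sabok \cite{Sabok}. Building on Farah and Solecki \cite{FS}, he used it to bound chromatic numbers of graphs on $\Z^n$ and to prove extreme amenability of abelian $L_0$-groups. Our parameter space is the usual one from necklace splitting \cite{Alon}. The new ingredient is the conversion of a split necklace into a schedule in Section \ref{ss:timetable}. It spreads the effect of the cuts over the whole period, so that $p$ can be taken arbitrarily large compared with $n$.

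\subsection{Contributions}
All logarithms have base $2$, and $f^{(i)}$ denotes the $i$-th iterate of a function $f$. For an integer $N\ge2$, put
\[
\beta(N)=\min\{s\ge2\mid b_s\ge N+s\},\qquad\text{where } b_s=\binom{s}{\lfloor s/2\rfloor}.
\]
By Stirling's formula, $\beta(N)=\log N+\frac12\log\log N+O(1)$.

\begin{theorem}\label{thm:main}
Statement \eqref{eq:question} holds for every integer $q\ge2$. Moreover, for every $q\ge4$ there is $d_0(q)$ such that, for all $d\ge d_0(q)$ and all $k\ge1$,
\[
\beta^{(q-2)}(d+2)-1\ \le\ \chi\big(\KSh_q(qk+d,k)\big)\ \le\ \beta^{(q-2)}(d+2).
\]
\end{theorem}

In particular, for $q\ge4$ the chromatic number is $\log^{(q-2)}d+\frac12\log^{(q-1)}d+O(1)$, uniformly in $k$.

Section \ref{s:schedules} contains the topological part of the proof, a Borsuk--Ulam theorem for schedules. In Section \ref{s:lower} we deduce a lower bound for $\chi(\KSh_q(\mc{A}))$ for an arbitrary family $\mc{A}$, in terms of its colourability defect. Section \ref{s:upper} provides a nearly matching colouring and completes the proof of Theorem \ref{thm:main}.

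Section \ref{s:cube} gives a second application. For every $r$-colouring of $(\Z/q)^n$, some orbit of the diagonal action of $\Z/q$ lies within Hamming distance $q(2q-1)r$ of a single colour class.

\section{Periodic schedules}\label{s:schedules}
Throughout, $q\ge2$ is an arbitrary integer and $p$ is a prime.

\subsection{Schedules and tests}

\begin{definition}\label{def:schedule}
\begin{enumerate}
\item A \emph{$q$-schedule of period $p$} is a sequence $X=(X_j)_{j\in\Z}$ of subsets of $[n]$ such that $X_{j+p}=X_j$ for all $j$, and $X_j\cap X_{j'}=\emptyset$ whenever $0<|j-j'|<q$.
\item Its \emph{idle set} at time $j$ is $Z_j=[n]\setminus(X_j\cup\dots\cup X_{j+q-1})$.
\item An \emph{increasing test} is a set $T$ of $m$-tuples of subsets of $[n]$, for some $m\ge1$, that is closed under enlarging the entries of a tuple.
\item The schedule $X$ \emph{passes} $T$ at time $j$ if $(X_j,\dots,X_{j+m-1})\in T$. It is \emph{steady} for $T$ if it passes $T$ either at all times or at no time.
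\end{enumerate}
\end{definition}

The empty schedule is steady for every test. We are looking for steady schedules with small idle sets.

\subsection{From a probability measure to a timetable}\label{ss:timetable}
We first treat a single element of $[n]$. Let $\Delta$ be the simplex of probability measures on $\Z/p$. We regard $\mu\in\Delta$ as a $p$-periodic function on $\Z$, while $\supp\mu$ denotes its support in $\Z/p$. The shift $\sigma$ acts on $\Delta$ by $(\sigma\mu)(c)=\mu(c+1)$.

For every \emph{integer} $c$, define
\[
\tau_c(\mu)=c+\sum_{i=0}^{p-1}i\,\mu(c+i).
\]
Then $c\le\tau_c\le c+p-1$, and
\begin{equation}\label{eq:tau}
\tau_{c+p}(\mu)=\tau_c(\mu)+p,\qquad
\tau_c(\sigma\mu)=\tau_{c+1}(\mu)-1,\qquad
\tau_{c+1}(\mu)-\tau_c(\mu)=p\,\mu(c).
\end{equation}
The first two identities are immediate. For the third, shifting the summation index gives
\[
\tau_{c+1}-\tau_c=1+(p-1)\mu(c)-\sum_{i=1}^{p-1}\mu(c+i)=p\,\mu(c).
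\]
Thus the open intervals $J_c=(\tau_c,\tau_{c+1})$, $c\in\Z$, are pairwise disjoint, and $J_c$ has length $p\,\mu(c)$.

During $J_c$, our element is to work at the times congruent to $c$ modulo $q$, stopping shortly before the end. This rule makes sense because $c$ is an integer and not a residue modulo $p$. To encode it continuously, write $x^+=\max(x,0)$ and put, for $j\in\Z$,
\[
u_j(\mu)=\sum_{c\equiv j\ (\mathrm{mod}\ q)}\big(j-\tau_c(\mu)\big)^+\,\big(\tau_{c+1}(\mu)-j-q+1\big)^+ .
\]
Only terms with $j-p<c<j$ can be non-zero. Hence $u_j:\Delta\to[0,\infty)$ is continuous. By construction,
\begin{equation}\label{eq:positive}
u_j(\mu)>0\iff[j,j+q-1]\subset J_c\ \text{ for some }c\equiv j\pmod q .
\end{equation}

\begin{lemma}\label{lem:timetable}
Let $\mu\in\Delta$.
\begin{enumerate}
\item $u_j(\sigma\mu)=u_{j+1}(\mu)$ and $u_{j+p}(\mu)=u_j(\mu)$ for all $j$.
\item If $0<|j-j'|<q$, then $u_j(\mu)\,u_{j'}(\mu)=0$.
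\item The number of $j\in\{0,\dots,p-1\}$ with $u_j(\mu)>0$ is at least
\[
\frac{p-(2q-1)\,|\supp\mu|}{q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:tau}, the term of $u_j(\sigma\mu)$ with index $c$ equals the term of $u_{j+1}(\mu)$ with index $c+1$. Periodicity follows since $\sigma^p$ is the identity.

(2) Suppose that $j<j'\le j+q-1$ and that both values are positive. Let $c,c'$ be the corresponding indices in \eqref{eq:positive}. Then $j'\in J_c\cap J_{c'}$, so $c=c'$. This gives $j\equiv j'\pmod q$, a contradiction.

(3) Let $W$ be the set of pairs $(j,c)\in\Z^2$ with $c\equiv j\pmod q$ and $[j,j+q-1]\subset J_c$. Each $j$ with $u_j(\mu)>0$ occurs in exactly one such pair. By \eqref{eq:tau}, $W$ is invariant under translation by $\pm(p,p)$. The number in question is the number of orbits of this translation, and hence equals the number of pairs in $W$ with $0\le c<p$.

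Fix such a $c$ with $\mu(c)>0$. We have to count the integers $j\equiv c\pmod q$ with $\tau_c<j<\tau_{c+1}-q+1$. For any real $a$ and $\lambda$, at least $\lambda/q-1$ integers $j$ in a given residue class satisfy $a<j<a+\lambda$. So $c$ contributes at least
\[
\frac{p\,\mu(c)-q+1}{q}-1=\frac{p\,\mu(c)-(2q-1)}{q}
\]
pairs. Summing over $\supp\mu$ gives the claim.
\end{proof}

\begin{example}
Let $q=6$, $p=31$, $\mu(0)=1-s$ and $\mu(1)=s$. Then $J_0=(s,31-30s)$ and $J_1=(31-30s,31+s)$. The working times in one period are
\[
6,12,18,24\quad(s=0),\qquad 6,19,25\quad(s=\tfrac12),\qquad 7,13,19,25\quad(s=1).
\]
As $s$ increases, a timetable turns into its translate by means of a single interruption that travels through the period.
\end{example}

\subsection{Steady schedules}

\subsubsection{The parameter space}\label{sss:necklace}
Let $E_D$ be the join of $D+1$ copies of the discrete space $\Z/p$. A point $\omega\in E_D$ consists of weights $s_0,\dots,s_D\ge0$ with sum $1$ and labels $c_0,\dots,c_D\in\Z/p$, where labels of weight zero are ignored. Let $\sigma$ act on $E_D$ by subtracting $1$ from every label. We use the following standard form of the Borsuk--Ulam theorem; see also \cite[Chapter 6]{Matousek}.

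\begin{proposition}[\cite{BSS,Dold}]\label{prop:BU}
Let $p$ be prime, $t\ge1$ and $D=t(p-1)$. For every continuous map $f:E_D\to\R^t$ there is $\omega\in E_D$ with $f(\omega)=f(\sigma\omega)=\dots=f(\sigma^{p-1}\omega)$.
\end{proposition}

Given $\omega\in E_D$, cut $[0,n]$ into consecutive intervals of lengths $ns_0,\dots,ns_D$ and label them $c_0,\dots,c_D$. For $\ell\in[n]$ and $c\in\Z/p$, let $\mu_\ell^\omega(c)$ be the length of the part of $[\ell-1,\ell]$ with label $c$. This defines continuous maps $E_D\to\Delta$, $\omega\mapsto\mu_\ell^\omega$, satisfying $\mu_\ell^{\sigma\omega}=\sigma\mu_\ell^\omega$.

The $D$ cuts and the points $1,\dots,n-1$ divide $[0,n]$ into at most $n+D$ intervals. Therefore
\begin{equation}\label{eq:support}
\sum_{\ell=1}^n|\supp\mu_\ell^\omega|\le n+D .
\end{equation}

\subsubsection{A Borsuk--Ulam theorem for schedules}

\begin{proposition}\label{prop:steady}
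Let $T_1,\dots,T_t$ be increasing tests, $t\ge1$. For every prime $p$ there is a $q$-schedule of period $p$ that is steady for all of them and satisfies
\[
\frac1p\sum_{j=0}^{p-1}|Z_j|\ \le\ (2q-1)\Big(t+\frac np\Big).
\]
\end{proposition}

\begin{proof}
Put $D=t(p-1)$. For $\omega\in E_D$ and $j\in\Z$, let
\[
X_j^\omega=\{\ell\in[n]\mid u_j(\mu_\ell^\omega)>0\}.
\]
By Lemma \ref{lem:timetable}(1) and (2), $X^\omega$ is a $q$-schedule of period $p$, and $X_j^{\sigma\omega}=X_{j+1}^\omega$. By Lemma \ref{lem:timetable}(3) and \eqref{eq:support},
\[
q\sum_{j=0}^{p-1}|X_j^\omega|\ \ge\ np-(2q-1)(n+D).
\]
Since any $q$ consecutive sets of a schedule are disjoint, the idle sets of $X^\omega$ satisfy
\[
\sum_{j=0}^{p-1}|Z_j|=np-q\sum_{j=0}^{p-1}|X_j^\omega|\ \le\ (2q-1)(n+tp).
\]
So the required inequality holds for \emph{every} $\omega$.

For an increasing test $T$ consisting of $m$-tuples, define a continuous function on $E_D$ by
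\[
f_T(\omega)=\sum_{(Y_0,\dots,Y_{m-1})\in T}\ \prod_{a=0}^{m-1}\ \prod_{\ell\in Y_a}u_a(\mu_\ell^\omega).
\]
All summands are non-negative, and a summand is positive exactly when $Y_a\subseteq X_a^\omega$ for all $a$. As $T$ is increasing, $f_T(\omega)>0$ if and only if $X^\omega$ passes $T$ at time $0$. Hence $f_T(\sigma^j\omega)>0$ if and only if $X^\omega$ passes $T$ at time $j$.

Apply Proposition \ref{prop:BU} to $f=(f_{T_1},\dots,f_{T_t})$. For the resulting point $\omega$, the values $f_{T_i}(\sigma^j\omega)$ do not depend on $j$. Thus $X^\omega$ is steady for every $T_i$.
\end{proof}

\begin{corollary}\label{cor:steady}
For any $t\ge1$ increasing tests there is a $q$-schedule that is steady for all of them and satisfies
\[
|Z_0|+|Z_1|+\dots+|Z_{q-1}|\le q(2q-1)t .
\]
In particular, $|Z_j|\le(2q-1)t$ for some $j$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:steady} with a prime $p>q(2q-1)n$. Over a period, the integers $|Z_j|+\dots+|Z_{j+q-1}|$ have average less than $q(2q-1)t+1$. So one of them is at most $q(2q-1)t$. Shifting the schedule in time, which preserves steadiness, makes it the one with $j=0$.
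\end{proof}

\section{Lower bounds for the chromatic number}\label{s:lower}
Fix a family $\mc{A}$ and an arbitrary map $\kappa$ from the vertices of $\KSh_q(\mc{A})$ to $[r]$.

\subsection{Histories}\label{ss:histories}
A colour need not behave monotonically when the sets are changed, so it does not directly give an increasing test. P\'alv\"olgyi's history construction \cite{Palvolgyi} repairs this. We include the version that we need, with a proof.

Let $L_0=[r]$, with distinct elements incomparable. Let $L_{i+1}$ be the set of down-closed subsets of $L_i$, including the empty one, ordered by inclusion. The same posets govern colourings of iterated arc graphs \cite{RTWZ}. Put
\[
h_q(r)=|L_{q-2}|.
\]
Thus $h_2(r)=r$, $h_3(r)=2^r$, and $h_4(r)$ is the number of monotone Boolean functions of $r$ variables. In general, $h_{q+1}(r)\le2^{h_q(r)}$. We write $\downarrow\!S$ for the down-closure of a subset $S$ of a poset.

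\begin{definition}\label{def:history}
Let $0\le i\le q-1$. Let $Y_1,\dots,Y_i,A_{i+1},\dots,A_{q-1}$ be pairwise disjoint subsets of $[n]$, with every $A_s$ in $\mc{A}$. Define $H_i(Y_1,\dots,Y_i;A_{i+1},\dots,A_{q-1})\in L_i$ by $H_0=\kappa$ and, for $i\ge1$,
\begin{multline*}
H_i(Y_1,\dots,Y_i;A_{i+1},\dots,A_{q-1})\\
=\ \downarrow\!\big\{H_{i-1}(Y_1,\dots,Y_{i-1};A,A_{i+1},\dots,A_{q-1})\ \big|\ A\in\mc{A},\ A\subseteq Y_i\big\}.
\end{multline*}
We write $H=H_{q-1}$ and call $H(Y_1,\dots,Y_{q-1})\subseteq L_{q-2}$ the \emph{history} of $(Y_1,\dots,Y_{q-1})$.
\end{definition}

\begin{lemma}\label{lem:history}
\begin{enumerate}
\item On its domain, $H_i$ is order-preserving in $(Y_1,\dots,Y_i)$.
\item Let $Y_1,\dots,Y_q$ be pairwise disjoint, and let $Y_q$ contain a member of $\mc{A}$. If $H(Y_2,\dots,Y_q)\subseteq H(Y_1,\dots,Y_{q-1})$, then some edge of $\KSh_q(\mc{A})$ is monochromatic under $\kappa$.
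\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $i$. Enlarging $Y_1,\dots,Y_{i-1}$ can only increase the generators of the down-set in Definition \ref{def:history}. Enlarging $Y_i$ can only add generators.

(2) By downward induction on $i=q-1,\dots,0$, we choose members $A_s\subseteq Y_s$ of $\mc{A}$, for $i+1\le s\le q$, such that
\begin{equation}\label{eq:descent}
H_i(Y_2,\dots,Y_{i+1};A_{i+2},\dots,A_q)\ \le\ H_i(Y_1,\dots,Y_i;A_{i+1},\dots,A_{q-1})
\end{equation}
in $L_i$. For $i=q-1$ this is the hypothesis, with any member $A_q\subseteq Y_q$.

Suppose that \eqref{eq:descent} holds for some $i\ge1$. Since $A_{i+1}\subseteq Y_{i+1}$, the element
\[
e=H_{i-1}(Y_2,\dots,Y_i;A_{i+1},\dots,A_q)
\]
belongs to the left-hand side, and hence to the right-hand side. So there is a member $A_i\subseteq Y_i$ with $e\le H_{i-1}(Y_1,\dots,Y_{i-1};A_i,\dots,A_{q-1})$. This is \eqref{eq:descent} for $i-1$.

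In $L_0$, comparable elements are equal. Therefore \eqref{eq:descent} for $i=0$ says that $\kappa(A_2,\dots,A_q)=\kappa(A_1,\dots,A_{q-1})$. The sets $A_1,\dots,A_q$ are pairwise disjoint, so these two vertices are adjacent.
\end{proof}

\subsection{A bound in terms of the colourability defect}
The \emph{colourability defect} $\cd_q(\mc{A})$ of Dol'nikov and K\v{r}\'{\i}\v{z} \cite{Dolnikov,Kriz} is the least size of a set $Z\subseteq[n]$ such that $[n]\setminus Z$ is a union of $q$ pairwise disjoint, possibly empty sets, none of which contains a member of $\mc{A}$.

\begin{theorem}\label{thm:defect}
Let $q\ge2$ and $r\ge1$. If $\chi(\KSh_q(\mc{A}))\le r$, then
\[
\cd_q(\mc{A})\le(2q-1)\big(h_q(r)+1\big).
\]
\end{theorem}

\begin{proof}
Put $t=h_q(r)+1$ and suppose that $\cd_q(\mc{A})>(2q-1)t$. We show that every $r$-colouring $\kappa$ has a monochromatic edge. Consider the following $t$ increasing tests.
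\begin{itemize}
\item The test $T_{\mc{A}}$, with $m=1$, consists of the sets that contain a member of $\mc{A}$.
\item For $e\in L_{q-2}$, the test $T_e$ consists of the tuples $(Y_1,\dots,Y_{q-1})$ that have pairwise disjoint subsets $Y'_s\subseteq Y_s$ with $e\in H(Y'_1,\dots,Y'_{q-1})$.
\end{itemize}
By Lemma \ref{lem:history}(1), a tuple of pairwise disjoint sets belongs to $T_e$ exactly when its history contains $e$.

Let $X$ be a schedule as in Corollary \ref{cor:steady}. For some $j$ we have $|Z_j|<\cd_q(\mc{A})$, so one of $X_j,\dots,X_{j+q-1}$ contains a member of $\mc{A}$. By steadiness for $T_{\mc{A}}$, every set of the schedule does. Steadiness for the tests $T_e$ gives
\[
H(X_2,\dots,X_q)=H(X_1,\dots,X_{q-1}).
\]
Lemma \ref{lem:history}(2), applied to $X_1,\dots,X_q$, yields a monochromatic edge.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $q\ge2$ and $k,r\ge1$. If $n-qk\ge(2q-1)h_q(r)+q$, then $\chi(\KSh_q(n,k))>r$. In particular, \eqref{eq:question} holds for every $q\ge2$.
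\end{corollary}

\begin{proof}
A set contains no $k$-subset exactly when it has at most $k-1$ elements. So the family of all $k$-subsets has defect $n-q(k-1)$. By hypothesis, this is at least $(2q-1)h_q(r)+2q$, which exceeds the bound in Theorem \ref{thm:defect}.
\end{proof}

\begin{remark}
The passage to a long period costs little. For $q=3$, Corollary \ref{cor:threshold} requires excess $5\cdot2^r+3$, while the argument with $\Z/3$ in \cite{Palvolgyi} requires $3\cdot2^r-2$.
\end{remark}

\section{The chromatic number up to one}\label{s:upper}

\subsection{A colouring that depends only on the excess}
We start with Kneser's colouring by the least element. Then we repeatedly apply the antichain colouring of arc graphs \cite{PR}, modified so that one label is allowed to repeat.

\begin{proposition}\label{prop:upper}
For all $q\ge2$, $k\ge1$ and $d\ge0$,
\[
\chi\big(\KSh_q(qk+d,k)\big)\le\beta^{(q-2)}(d+2).
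\]
\end{proposition}

\begin{proof}
Let $1\le i\le q-1$. Consider a labelling of the $i$-tuples of pairwise disjoint $k$-sets, with one distinguished label $*$. A $q$-tuple of pairwise disjoint $k$-sets has $q-i+1$ blocks of $i$ consecutive entries, and so it determines a sequence of $q-i+1\ge2$ labels. Call the labelling \emph{good} if, in every such sequence,
\begin{itemize}
\item[(a)] two consecutive labels are equal only if both are $*$, and
\item[(b)] not all labels are $*$.
\end{itemize}
For $i=q-1$, a good labelling is a proper colouring of the Kneser-shift graph.

For $i=1$, label $A$ by $\min A$ if $\min A\le d+1$, and by $*$ otherwise. Disjoint sets have distinct minima, which gives (a). The union of $q$ disjoint $k$-sets misses only $d$ elements, so it meets $[d+1]$, which gives (b). This labelling has $d+2$ labels.

It remains to turn a good labelling of $i$-tuples with $N$ labels, $i\le q-2$, into a good labelling of $(i+1)$-tuples with $s=\beta(N)$ labels. Put $w=\lfloor s/2\rfloor$ and
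\[
I_*=\{1,\dots,w-1\},\qquad I'_*=I_*\cup\{s\}.
\]
At most $s$ of the $b_s\ge N+s$ subsets of $[s]$ of size $w$ contain $I_*$. So we can assign to the old labels $v\ne*$ distinct $w$-subsets $I_v=I'_v$ of $[s]$, none of which contains $I_*$.

For any two distinct old labels $u,v$ we have $I_v\not\subseteq I'_u$. For $v=*$ this holds by the choice of $I'_u$. For $v\ne*$, the two sets are distinct and both have size $w$.

Now consider an $(i+1)$-tuple whose first $i$ entries have label $u$ and whose last $i$ entries have label $v$. Give it the new label
\[
\lambda(u,v)=\begin{cases}\min(I_v\setminus I'_u)&\text{if }u\ne v,\\ s&\text{if }u=v,\end{cases}
\]
and let $s$ be the new distinguished label. Let $u,v,v'$ be three consecutive old labels coming from a $q$-tuple. By (a), there are four cases.
\begin{itemize}
\item If $u\ne v\ne v'$, then $\lambda(u,v)\in I_v\subseteq I'_v$ and $\lambda(v,v')\notin I'_v$.
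\item If $u=v=*\ne v'$, then $\lambda(u,v)=s\in I'_*$ and $\lambda(v,v')\notin I'_*$.
\item If $u\ne v=v'=*$, then $\lambda(u,v)\in I_*$ and $\lambda(v,v')=s\notin I_*$.
\item If $u=v=v'=*$, then both new labels are $s$.
\end{itemize}
Consecutive new labels agree only in the last case, which proves (a). The new sequence has at least two terms. If it were constant, all old labels would therefore be $*$. This proves (b).
\end{proof}

\subsection{Comparison of the two bounds}
We use Hansel's theorem \cite{Hansel}: the number of monotone Boolean functions of $r$ variables is at most $3^{b_r}$. In our notation, $h_4(r)\le3^{b_r}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Corollary \ref{cor:threshold}, and the upper bound is Proposition \ref{prop:upper}.

For the lower bound, fix $q\ge4$ and let $r=\chi(\KSh_q(qk+d,k))$. All $o(1)$ terms below refer to $d\to\infty$ and are uniform in $k$. By Corollary \ref{cor:threshold},
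\[
h_q(r)>\frac{d-q}{2q-1}.
\]
In particular, $r\to\infty$. The inequalities $h_{i+1}(r)\le2^{h_i(r)}$ and Hansel's theorem give $\log^{(q-3)}h_q(r)\le b_r\log3$. Since $q-3\ge1$, it follows that
\[
b_r\log3\ \ge\ (1-o(1))\log^{(q-3)}d .
\]
Put $N=\beta^{(q-3)}(d+2)$. As $\beta(x)/\log x\to1$, we have $N=(1+o(1))\log^{(q-3)}d$. Moreover, $b_{r+1}/b_r\to2$ and $r/b_r\to0$. Hence
\[
b_{r+1}-(r+1)\ \ge\ (2-o(1))\,b_r\ \ge\ \Big(\frac{2}{\log3}-o(1)\Big)N .
\]
Since $\log3<2$, the right-hand side is at least $N$ for all $d\ge d_0(q)$. By the definition of $\beta$, this gives $\beta^{(q-2)}(d+2)=\beta(N)\le r+1$.
\end{proof}

\section{Cyclic orbits in Hamming cubes}\label{s:cube}
The group $\Z/q$ acts on words $x\in(\Z/q)^n$ by adding the same element to every letter. A colouring need not have a monochromatic orbit, as the colouring by the first letter shows. However, some orbit can always be made monochromatic by changing boundedly many positions.

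\begin{theorem}\label{thm:cube}
Let $q\ge2$. For every $r$-colouring of $(\Z/q)^n$ there are words $y^0,\dots,y^{q-1}$ of the same colour and a set $Z\subseteq[n]$ with $|Z|\le q(2q-1)r$ such that
\[
y^a_\ell=y^0_\ell-a\qquad\text{for all }\ell\notin Z\text{ and }0\le a<q .
\]
\end{theorem}

\begin{proof}
Say that a word $y$ \emph{fits} a tuple $(Y_0,\dots,Y_{q-1})$ of subsets of $[n]$ if $y_\ell=b$ whenever $\ell\in Y_b$. For each colour $\gamma$, let $T_\gamma$ be the set of tuples fitted by no word of colour $\gamma$. These are $r$ increasing tests. Take a schedule $X$ as in Corollary \ref{cor:steady}, and put $Z=Z_0\cup\dots\cup Z_{q-1}$. Then $|Z|\le q(2q-1)r$.

The sets $X_0,\dots,X_{q-1}$ are disjoint, so some word $y^0$ fits them. Let $\gamma$ be its colour. Then $X$ fails $T_\gamma$ at time $0$, and hence at every time. So for $1\le a<q$ there is a word $y^a$ of colour $\gamma$ that fits $(X_a,\dots,X_{a+q-1})$.

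Let $\ell\notin Z$. For each $0\le a<q$ there is a unique $j_a\in\{a,\dots,a+q-1\}$ with $\ell\in X_{j_a}$, and $y^a_\ell=j_a-a$ in $\Z/q$. We have $-q<j_{a+1}-j_a\le q$, and distinct working times of $\ell$ differ by at least $q$. So $j_{a+1}-j_a$ is $0$ or $q$. Thus all $j_a$ are congruent modulo $q$, and $y^a_\ell=y^0_\ell-a$.
\end{proof}

\begin{remark}
For prime $q$, a bound independent of $n$ is obtained by applying Proposition \ref{prop:BU} directly with $p=q$; compare \cite{FS}. The point of Theorem \ref{thm:cube} is that it covers orders such as $q=6$, for which that proposition has no analogue.
\end{remark}

\section{Conclusion and future work}

\subsection{Summary}
The Kneser-shift theorem holds for every order $q$. For $q\ge4$ and large excess, the excess determines the chromatic number up to one. A prime is still present in the proof, but only as the period of a schedule, and the final bounds do not depend on it.

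\subsection{Future work: Exact values}
We have not decided which of the two values in Theorem \ref{thm:main} is attained, nor whether the answer can depend on $k$. For $q=3$, our bounds are $\log d-O(1)$ and $\log d+\frac12\log\log d+O(1)$, so the second-order term remains undetermined.

\subsection{Future work: Other groups}
Schedules exploit the fact that $\Z/q$ and $\Z/p$ are both quotients of $\Z$. Does Theorem \ref{thm:cube} remain true for the diagonal action of an arbitrary finite group $G$ on $G^n$, with a bound that depends only on $G$ and $r$? Our method does not answer this even for the symmetric group $S_3$ or for $\Z/2\times\Z/6$.

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, \emph{Splitting necklaces}, Adv. Math. \textbf{63} (1987), 247--253.

\bibitem{AFL} N.~Alon, P.~Frankl and L.~Lov\'asz, \emph{The chromatic number of Kneser hypergraphs}, Trans. Amer. Math. Soc. \textbf{298} (1986), 359--370.

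\bibitem{BSS} I.~B\'ar\'any, S.~B.~Shlosman and A.~Sz\H{u}cs, \emph{On a topological generalization of a theorem of Tverberg}, J. London Math. Soc. (2) \textbf{23} (1981), 158--164.

\bibitem{Dold} A.~Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. \textbf{19} (1983), 65--69.

\bibitem{Dolnikov} V.~L.~Dol'nikov, \emph{A certain combinatorial inequality}, Siberian Math. J. \textbf{29} (1988), 375--379.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of infinite graphs}, Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{FS} I.~Farah and S.~Solecki, \emph{Extreme amenability of $L_0$, a Ramsey theorem, and L\'evy groups}, J. Funct. Anal. \textbf{255} (2008), 471--493.

\bibitem{Hansel} G.~Hansel, \emph{Sur le nombre des fonctions bool\'eennes monotones de $n$ variables}, C. R. Acad. Sci. Paris S\'er. A \textbf{262} (1966), 1088--1090.

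\bibitem{Kriz} I.~K\v{r}\'{\i}\v{z}, \emph{Equivariant cohomology and lower bounds for chromatic numbers}, Trans. Amer. Math. Soc. \textbf{333} (1992), 567--577; correction, ibid. \textbf{352} (2000), 1951--1952.

\bibitem{Lovasz} L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{Matousek} J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Universitext, Springer, 2003.

\bibitem{Ozaydin} M.~\"Ozaydin, \emph{Equivariant maps for the symmetric group}, preprint, University of Wisconsin--Madison, 1987.

\bibitem{Palvolgyi} D.~P\'alv\"olgyi, \emph{A nearcircumsphere-Ramsey theorem for solvable transitive configurations}, arXiv:2608.10865, 2026.

\bibitem{PR} S.~Poljak and V.~R\"odl, \emph{On the arc-chromatic number of a digraph}, J. Combin. Theory Ser. B \textbf{31} (1981), 190--198.

\bibitem{RTWZ} D.~Rorabaugh, C.~Tardif, D.~Wehlau and I.~Zaguia, \emph{Iterated arc graphs}, Comment. Math. Univ. Carolin. \textbf{59} (2018), 277--283.

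\bibitem{Sabok} M.~Sabok, \emph{Extreme amenability of abelian $L_0$ groups}, J. Funct. Anal. \textbf{263} (2012), 2978--2992.

\end{thebibliography}

\end{document}
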